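\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
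\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Zariski dense semigroups of matrices with dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every pair of $n\times n$ matrices over $\K=\R$ or $\C$ generates a
Zariski dense semigroup $\Gamma$. We give a criterion for the generic orbit of
such a semigroup to be dense in $\K^n$. Let $p$ and $q$ be the least dimensions
in which the limit subspaces of $\Gamma$ and of $\Gamma^{-1}$ cover $\K^n$. The
criterion is the inequality $p+q\le n+1$, together with a condition on
eigenvalues and, in one real case, a condition on signs. It is always
sufficient. It is necessary for $n\le3$, and in every dimension under a
tameness hypothesis satisfied, for example, by all Borel Anosov groups. With no
extra hypothesis, we characterize in every dimension the Zariski dense
semigroups that satisfy the Hypercyclicity Criterion in its blow-up/collapse
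form. As applications we determine the somewhere dense orbit closures of regular
groups, and we construct, for all $n\ge4$, finitely generated thin subgroups of
$\SL_n(\Z)$ with dense orbits in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

A continuous linear operator is called hypercyclic when one of its orbits is
dense. Such operators exist only in infinite dimension. On $\K^n$, where
$\K=\R$ or $\C$, their role is played by semigroups of matrices.

\begin{definition}\label{def:tt}
Let $\Gamma\subseteq\GL_n(\K)$ be a semigroup with identity. It is
\emph{hypercyclic} if it has a dense orbit in $\K^n$. It is
\emph{topologically transitive} if for all non-empty open $U,U'\subseteq\K^n$
some $\gamma\in\Gamma$ satisfies $\gamma U\cap U'\ne\emptyset$. It has the
\emph{blow-up/collapse property} if for all such $U,U'$ and every neighborhood
$O$ of $0$ some $\gamma\in\Gamma$ satisfies both $\gamma U\cap O\ne\emptyset$
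and $\gamma O\cap U'\ne\emptyset$.
\end{definition}

By Baire's theorem, topological transitivity means that a residual set of
vectors have dense orbits. For groups it is the same as hypercyclicity. The
blow-up/collapse property of Godefroy and Shapiro~\cite{GS} implies topological
transitivity, by linearity. For a single operator it is equivalent to the
Hypercyclicity Criterion~\cite{BG}.

The basic problem is to decide which semigroups have these properties. For
commuting matrices, first studied by Feldman~\cite{Fel}, hypercyclicity is
governed by a condition of Kronecker type \cite{AM,AyM}. Without commutativity,
Javaheri gave sufficient conditions for triangular pairs~\cite{J1} and
constructed pairs that generate dense semigroups~\cite{J2}. A pair chosen at
random neither commutes nor is triangularizable. It generates a Zariski dense
semigroup, which may well be discrete. In that setting Conze and
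Guivarc'h~\cite{CG}, extending Hedlund's work in the plane~\cite{Hed}, found
orbits that are dense in the cone over the projective limit set. Such orbits are
dense in $\K^n$ only when the limit set is the whole projective space. Dense
orbits in flag manifolds, beyond the limit set, were found recently by Dey,
Douba and Tsouvkas~\cite{DDT} for certain discrete groups that meet a rank one
subgroup in a Zariski dense set.

Theorem~\ref{thm:main} gives a general criterion. It shows that the relevant
objects are the limit subspaces of all dimensions, and that for a group those of
the middle dimension decide the question.

\subsection*{Notation}
Throughout, $n\ge2$ and $V=\K^n$, with the Euclidean norm. We put
$\K^+=(0,\infty)$ if $\K=\R$ and $\K^+=\C^*$ if $\K=\C$. The eigenvalues
$\lambda_1(\gamma),\dots,\lambda_n(\gamma)$ of a matrix are listed by
non-increasing modulus, and $\sigma_1(\gamma)\ge\dots\ge\sigma_n(\gamma)$ are
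its singular values. A matrix $f$ is \emph{loxodromic} if its eigenvalues have
distinct moduli. Then $F_k(f)$ is the sum of its first $k$ eigenlines, so that
$F_k(f^{-1})$ is the sum of the last $k$.

We call $\Gamma$ \emph{Zariski dense} if every real polynomial in the real and
imaginary parts of the entries that vanishes on $\Gamma$ also vanishes on
$\SL_n(\K)$. Then $\Gamma^{-1}=\{\gamma^{-1}:\gamma\in\Gamma\}$ is Zariski dense
too, and $\Gamma$ contains a loxodromic element $g$ \cite{BL,Pra}. We fix any
such $g$. After a conjugation, $g$ is diagonal and
$F_k(g)=\spn(e_1,\dots,e_k)$.

\begin{definition}\label{def:W}
For $0\le k\le n$ put
\[
W_k=\cl\bigl(\Gamma F_k(g)\bigr)\subseteq V,\qquad
W_k^-=\cl\bigl(\Gamma^{-1}F_k(g^{-1})\bigr)\subseteq V,
\]
and let $p=\min\{k:W_k=V\}$ and $q=\min\{k:W_k^-=V\}$.
\end{definition}

These sets increase with $k$, and by Lemma~\ref{lem:min} they do not depend on
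$g$.

\begin{definition}\label{def:tame}
An index $k\in\{1,\dots,n-1\}$ is \emph{tame} if at least one of the following
holds.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $k=1$ or $k=n-1$.
\item $\Gamma$ is \emph{$k$-regular}: for every $C$ there are, up to scalar
multiples, only finitely many $\gamma\in\Gamma$ with
$\sigma_k(\gamma)\le C\sigma_{k+1}(\gamma)$.
\item $\K=\R$, and some element of $\Gamma$ has
$\{\lambda_k,\lambda_{k+1}\}=\{re^{\pm i\theta}\}$ with $\theta\notin\pi\Q$, and
has no other eigenvalue of modulus $r$.
\item $F_k(f)\cap W^-_{n-k}=\{0\}$ for some loxodromic $f\in\Gamma$.
\end{enumerate}
\end{definition}

All indices are tame if $n\le3$. Condition (T2) holds for tuples dominated of
index $k$ in the sense of \cite{BoG}, and it holds for every $k$ if $\Gamma$ is
a Borel Anosov group.

\subsection*{Main results}

\begin{theorem}\label{thm:main}
Let $\Gamma\subseteq\GL_n(\K)$ be a Zariski dense semigroup. Consider the
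conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p+q\le n+1$;
\item some element of $\Gamma$ has at least $p$ eigenvalues of modulus $>1$, and
some element has at least $q$ eigenvalues of modulus $<1$;
\item if $\K=\R$ and $p+q=n+1$, then $\Gamma H$ and $\Gamma^{-1}H^-$ are dense in
$V$, where
\[
H=\{x\in\spn(e_1,\dots,e_p):x_p\ge0\},\qquad
H^-=\{x\in\spn(e_p,\dots,e_n):x_p\ge0\}.
\]
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma$ has the blow-up/collapse property if and only if $p+q\le n$ and
\textup{(ii)} holds.
\item If \textup{(i)--(iii)} hold, then $\Gamma$ is topologically transitive.
\item If $\Gamma$ is topologically transitive, then \textup{(ii)} and
\textup{(iii)} hold. So does \textup{(i)}, provided that $p=1$ or the index
$p-1$ is tame.
\end{enumerate}
In particular, if $n\le3$, or more generally if all indices are tame, then
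$\Gamma$ is topologically transitive if and only if \textup{(i)--(iii)} hold.
\end{theorem}

Condition (iii) is automatic if $-I\in\Gamma$. The theorem assumes neither finite
generation nor discreteness. We have not been able to remove the proviso in (c)
for $n\ge4$; see Problem~\ref{prob:tame}. For groups the criterion simplifies.

\begin{corollary}\label{cor:group}
Let $\Gamma\subseteq\GL_n(\K)$ be a Zariski dense group, and let
$m=\lceil n/2\rceil$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $W_m=V$, then $\Gamma$ has a dense orbit in the projective space
$\mathbb P(V)$. It also has one in $V$, unless $\K=\R$, $n$ is odd and
\textup{(iii)} fails.
\item If all indices are tame and $\Gamma$ has a dense orbit in $\mathbb P(V)$,
then $W_m=V$.
\item $\Gamma$ has the blow-up/collapse property if and only if
$W_{\lfloor n/2\rfloor}=V$.
\end{enumerate}
\end{corollary}

\begin{proof}
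Here $p=q$, so (i) says that $p\le m$. We claim that (i) implies (ii). It is
enough to find $\gamma$ with $|\lambda_p(\gamma)|>1$, since $\gamma^{-1}$ then
serves as the second element. If $2p\le n$, one of $g^{\pm1}$ will do. If
$2p=n+1$, Theorem~\ref{thm:GR} below gives an element with $|\lambda_p|\ne1$, and
we take it or its inverse. Now apply Theorem~\ref{thm:main} to $\Gamma$. For the
projective statements apply it to $\K^*\Gamma$, which has the same sets $W_k$
and the same tame indices.
\end{proof}

Thus an arbitrary Zariski dense subgroup of $\GL_3(\K)$ has a dense orbit in the
projective plane exactly when its limit lines cover the plane. Compare
\cite[Proposition~6]{DDT}, where a dense orbit is obtained for regular antipodal
groups that have a circle as limit set and meet a reducible copy of $\SL_2(\R)$
in a Zariski dense set.

The next result concerns the questions on somewhere dense orbits and on
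multi-hypercyclicity raised in \cite[Section~7]{J1}.

\begin{theorem}\label{thm:sd}
Let $m=\lceil n/2\rceil$, and let $\Gamma\subseteq\GL_n(\K)$ be a Zariski dense
$m$-regular group. Let $X$ be the closure of a somewhere dense orbit. If
$\K=\C$ or $n$ is even, then $X=\cl(\inte W_m)$, and consequently a finite union
of orbits is dense only if one of them is dense. If $\K=\R$ and $n$ is odd, then
$X\cup(-X)=\cl(\inte W_m)$.
\end{theorem}

A subgroup of $\SL_n(\Z)$ is \emph{thin} if it is Zariski dense and has infinite
index. A finitely generated thin subgroup of $\SL_2(\Z)$ has a proper limit set,
and so it has no dense orbit in $\R^2$. The criterion shows that this changes in
higher dimension.

\begin{theorem}\label{thm:thin}
For every $n\ge3$ there is a finitely generated free thin group
$\Gamma\subseteq\SL_n(\Z)$ with $W_2=\R^n$. If $n\ge4$, then $\Gamma$ has the
blow-up/collapse property, and hence a residual set of vectors with dense orbit
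in $\R^n$. If $n=3$, then $\pm\Gamma$ has a dense orbit in $\R^3$.
\end{theorem}

\section{Four lemmas on Zariski dense semigroups}\label{sec:lemmas}

In Sections~\ref{sec:lemmas}--\ref{sec:proof}, $\Gamma$ is a Zariski dense
semigroup. A non-zero homogeneous polynomial in the entries does not vanish
identically on $\SL_n(\K)$. Hence, given finitely many such polynomials, there is
$u\in\Gamma$ at which none of them vanishes. We then say that $u$ is
\emph{generic}. The same applies to pairs $(u,v)$ and polynomials that are
homogeneous in each of $u$ and $v$.

We write $\Delta_k$ for the leading principal minor of size $k$, with
$\Delta_0=1$. Thus $\Delta_k(\gamma)$ is the $(1,1)$ entry of the exterior power
$\Lambda^k\gamma$. Let $P_k$ be the coordinate projection of $\Lambda^kV$ onto
the line of $e_1\wedge\dots\wedge e_k$. Then
\begin{equation}\label{eq:g}
\Lambda^kg^a/\Delta_k(g)^a\longrightarrow P_k\qquad(a\to\infty).
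\end{equation}

Lemmas~\ref{lem:min}, \ref{lem:AMS} and~\ref{lem:combine} are special cases of
results of Abels, Margulis and Soifer~\cite{AMS} and of Benoist~\cite{Ben}. We
include the short proofs.

\begin{lemma}\label{lem:min}
Let $\cL_k$ be the closure of the orbit of $F_k(g)$ in the Grassmannian. Every
non-empty closed $\Gamma$-invariant set of $k$-planes contains $\cL_k$. Hence
$W_k$ is the union of the members of $\cL_k$, and $W_k=\cl(\Gamma F)$ for every
$F\in\cL_k$. Moreover $F_k(f)\in\cL_k$ for every loxodromic $f\in\Gamma$.
\end{lemma}

\begin{proof}
Let $F$ be a $k$-plane and let $f\in\Gamma$ be loxodromic. For generic $u$ the
plane $uF$ is transverse to $F_{n-k}(f^{-1})$, and then $f^auF\to F_k(f)$. All the
assertions follow from this and the compactness of the Grassmannian.
\end{proof}

We write $\cL_k^-$ for the corresponding set of $\Gamma^{-1}$. The next lemma is
the source of all our necessary conditions. It requires no gap between singular
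values.

\begin{lemma}\label{lem:norm}
There is $c>0$ such that for all $\gamma\in\Gamma$, $x\in V$ and $1\le k\le n$,
\begin{align}
|\gamma x|&\ge c\,\sigma_k(\gamma)\,\dist(x,W^-_{n-k}),\label{eq:lower}\\
|x|&\ge c\,\sigma_k(\gamma)^{-1}\dist(\gamma x,W_{k-1}).\label{eq:upper}
\end{align}
Moreover, if $k<n$, there is $E'\in\cL^-_{n-k}$, depending on $\gamma$, with
$|\gamma v|\le c^{-1}\sigma_{k+1}(\gamma)|v|$ for all $v\in E'$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:lower} is clear for $k=n$, so let $k<n$. By genericity, every
$k$-plane is transverse to some member of $\cL^-_{n-k}$. By compactness this
member can be chosen so that the sine of the least angle between the two
subspaces is at least a fixed $c>0$.

Let $P$ be the span of the first $k$ right singular vectors of $\gamma$. Choose
$E\in\cL^-_{n-k}$ in this way for the plane $\gamma P$, and put
$E'=\gamma^{-1}E\in\cL^-_{n-k}$. Write $x=u+v$ with $u\in P$ and $v\in E'$. Then
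$|u|\ge\dist(x,W^-_{n-k})$, and
\[
|\gamma x|\ge\dist(\gamma u,E)\ge c|\gamma u|\ge c\,\sigma_k(\gamma)|u|.
\]
This is \eqref{eq:lower}. For $v\in E'$ we have
$c|\gamma v|\le\dist(\gamma v,\gamma P)\le\sigma_{k+1}(\gamma)|v|$. Finally, after
decreasing $c$, \eqref{eq:upper} is \eqref{eq:lower} for the semigroup
$\Gamma^{-1}$, the index $n-k+1$ and the vector $\gamma x$.
\end{proof}

\begin{lemma}\label{lem:AMS}
There is $C$ such that for every $\gamma\in\Gamma$ some loxodromic $f\in\Gamma$
satisfies $C^{-1}\le|\lambda_k(f)|/\sigma_k(\gamma)\le C$ for all $k$.
\end{lemma}

\begin{proof}
If $M_k$ is a non-zero endomorphism of $\Lambda^kV$, then the $(1,1)$ entry $z_k$
of $(\Lambda^ku)M_k(\Lambda^kv)$ is a non-zero polynomial in $(u,v)$, because the
decomposable vectors and covectors span. By compactness there are $c_0>0$ and
finitely many pairs $(u,v)\in\Gamma^2$ with the following property: for any
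$M_1,\dots,M_n$ of norm one, one of these pairs gives $|z_k|\ge c_0$ for all $k$.

Apply this to $M_k=\Lambda^k\gamma/\|\Lambda^k\gamma\|$, and put
$f=g^au\gamma vg^a$. By \eqref{eq:g},
\[
\frac{\Lambda^kf}{\Delta_k(g)^{2a}\|\Lambda^k\gamma\|}=z_kP_k+o(1)
\qquad(a\to\infty),
\]
uniformly in $\gamma$. Fix a large $a$. Then each $\Lambda^kf$ has a simple
eigenvalue that exceeds all the others in modulus, so $f$ is loxodromic. The
modulus $|\lambda_1(f)\cdots\lambda_k(f)|$ of that eigenvalue is within a bounded
factor of $\|\Lambda^k\gamma\|=\sigma_1(\gamma)\cdots\sigma_k(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $j\le j'$, and suppose that $|\lambda_j(\gamma)|>1>|\lambda_{j'}(\gamma')|$ for
some $\gamma,\gamma'\in\Gamma$. Then
$|\lambda_j(f_+)|>1>|\lambda_{j'}(f_-)|$ for some loxodromic $f_\pm\in\Gamma$. If
$j<j'$, one can take $f_+=f_-$.
\end{lemma}

\begin{proof}
Since $\sigma_k(\gamma^r)^{1/r}\to|\lambda_k(\gamma)|$, the first assertion follows
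from Lemma~\ref{lem:AMS}. Let $j<j'$, and suppose that neither $f_+$ nor $f_-$
satisfies both inequalities. For $s\in[0,1]$ put
\[
\ell_k(s)=s\ln|\lambda_k(f_+)|+(1-s)\ln|\lambda_k(f_-)|.
\]
Then $\ell_j>\ell_{j'}$ everywhere, while $\ell_j+\ell_{j'}$ is negative at $0$ and
positive at $1$. Hence $\ell_j(s)>0>\ell_{j'}(s)$ for some $s=a/(a+b)$ with
positive integers $a,b$.

Let $Q_k^\pm$ be the spectral projection of $\Lambda^kf_\pm$ onto its first
eigenline. Choose a generic $u$, so that $Q_k^+(\Lambda^ku)Q_k^-\ne0$ for all $k$.
Taking norms of exterior powers gives
\[
\ln\sigma_k(f_+^{ar}uf_-^{br})=(a+b)r\,\ell_k(s)+O(1).
\]
Apply Lemma~\ref{lem:AMS} to this element for large $r$.
\end{proof}

\section{The neutral eigenvalue}\label{sec:neutral}

When $p+q=n+1$, one coordinate is neither blown up nor collapsed, and its
multiplier has to be prescribed. For this we use the following theorem of
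Guivarc'h and Raugi~\cite{GR}. A stronger statement is proved in
\cite[Theorem~1.1]{GQX}.

\begin{theorem}[Guivarc'h--Raugi]\label{thm:GR}
The closed subgroup of $(\K^*)^n$ generated by the vectors
$(\lambda_1(f),\dots,\lambda_n(f))$, for loxodromic $f\in\Gamma$, contains the
identity component of $\{z:z_1\cdots z_n=1\}$. In particular, for each $j$ the
closed subgroup of $\K^*$ generated by the numbers $\lambda_j(f)$ contains $\K^+$.
\end{theorem}

The cited result concerns Zariski dense subsemigroups of connected real reductive
groups. We apply it to the intersection of $\Gamma$ with the identity component of
its real Zariski closure, whose derived group is $\SL_n(\K)$.

Write $x\rightsquigarrow y$ if there are $\gamma_i\in\Gamma$ and $x^{(i)}\to x$ with
$\gamma_ix^{(i)}\to y$.

\begin{proposition}\label{prop:neutral}
Suppose that $|\lambda_j|$ takes on $\Gamma$ a value $>1$ and a value $<1$. If
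$x\in\spn(e_j,\dots,e_n)$, $y\in\spn(e_1,\dots,e_j)$ and $y_j\in\K^+x_j$, then
$x\rightsquigarrow y$.
\end{proposition}

\begin{proof}
Call a sequence $(\gamma_i)$ in $\Gamma$ \emph{aligned} if, for every $k$, we have
$\Delta_k(\gamma_i)\ne0$ for large $i$ and
$\Lambda^k\gamma_i/\Delta_k(\gamma_i)\to P_k$. Put $\tau=\Delta_j/\Delta_{j-1}$, and
let $T$ be the set of all limits in $\K^*$ of $\tau$ along aligned sequences. A
diagonal argument shows that $T$ is closed in $\K^*$. Since $P_k^2=P_k$, the
product of two aligned sequences is aligned, and
$\tau(\gamma_i\gamma_i')/\bigl(\tau(\gamma_i)\tau(\gamma_i')\bigr)\to1$. So $T$ is
closed under multiplication.

\emph{Step 1: $T\supseteq\K^+$.} Let $f\in\Gamma$ be loxodromic. For generic $u,v$
the matrices $\Lambda^k(uf^rv)/(\lambda_1(f)\cdots\lambda_k(f))^r$ converge, as
$r\to\infty$, to a matrix with non-zero $(1,1)$ entry. By \eqref{eq:g}, the elements
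$g^auf^rvg^a$ form an aligned sequence whenever $a,r\to\infty$. Since $g$ is
diagonal,
\[
\tau(g^auf^rvg^a)=(b_f+o(1))\,\lambda_j(g)^{2a}\lambda_j(f)^r
\]
with a constant $b_f\ne0$.

By Lemma~\ref{lem:combine} there are loxodromic $f_\pm$ with
$|\lambda_j(f_+)|>1>|\lambda_j(f_-)|$. Multiply the sequences obtained from $f$,
$f_+$ and $f_-$. We find a constant $b\ne0$ such that $bt\in T$ whenever
$t\in\K^*$ is a limit of monomials in
\[
\lambda_j(g)^6,\quad\lambda_j(f),\quad\lambda_j(f_+),\quad\lambda_j(f_-)
\]
whose four exponents all tend to $+\infty$.

Let $G$ be the closed subgroup of $\K^*$ generated by these four numbers. We claim
that every $t\in G$ is such a limit; compare \cite[Lemma~2.1]{J1}. By the choice of
$f_\pm$, some sequence of monomials with all exponents tending to $+\infty$ stays in
a compact subset of $\K^*$. Pass to a convergent subsequence so sparse that the
differences of consecutive exponents also tend to $+\infty$. The quotients of
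consecutive terms tend to $1$. Multiplying them by fixed monomials with integer
exponents, and taking the closure, proves the claim.

Thus $bG\subseteq T$, and hence $b^rG\subseteq T$ for all $r\ge1$. The group
$\K^*/G$ is compact, so a subsequence of the cosets $b^rG$ converges to $G$. As $T$
is closed, $G\subseteq T$. In particular $\lambda_j(f)^{\pm1}\in T$. Since $f$ was
arbitrary, Theorem~\ref{thm:GR} gives $T\supseteq\K^+$.

\emph{Step 2.} Write $y_j=tx_j$ with $t\in\K^+$, and take an aligned sequence with
$\tau(\gamma_i)\to t$. Gaussian elimination gives $\gamma_i=L_iD_iU_i$, where $L_i$
and $U_i$ are lower and upper unitriangular and $D_i$ is diagonal, with entries
$d_k=\Delta_k(\gamma_i)/\Delta_{k-1}(\gamma_i)$. Each non-zero off-diagonal entry of
$L_i$ or $U_i$ is an off-diagonal entry of some
$\Lambda^k\gamma_i/\Delta_k(\gamma_i)$. Hence $L_i,U_i\to I$. It follows that
$\Lambda^kD_i/\Delta_k(\gamma_i)\to P_k$, and so $d_{k+1}/d_k\to0$. Since $d_j\to t$,
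we get $d_k\to\infty$ for $k<j$ and $d_k\to0$ for $k>j$. Therefore
\[
x^{(i)}=U_i^{-1}\Bigl(x+\sum_{k<j}d_k^{-1}y_ke_k\Bigr)\longrightarrow x,
\qquad
\gamma_ix^{(i)}\longrightarrow\sum_{k<j}y_ke_k+tx_je_j=y.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $\Gamma$ is topologically transitive, then so is $\Gamma^{-1}$, and a closed set
invariant under either of them is $V$ or is nowhere dense. We first prepare the
necessity of (i). The following proposition is what makes the criterion exact for
all Zariski dense semigroups in dimension at most three.

\begin{proposition}\label{prop:one}
If $\Gamma$ is topologically transitive and $W^-_{n-1}\ne V$, then $W_1=V$.
\end{proposition}

\begin{proof}
The set $\Omega=V\setminus W^-_{n-1}$ is open and dense. Let $S$ be the closure of
$\Gamma$ in the space of all $n\times n$ matrices. It is a semigroup, and
$SW_1\subseteq W_1$. By \eqref{eq:lower} with $k=1$,
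\begin{equation}\label{eq:bdd}
|sx|\ge c\,\|s\|\dist(x,W^-_{n-1})\qquad(s\in S,\ x\in V).
\end{equation}
Let $x\in\Omega$ and $y\in V$. By transitivity $x\rightsquigarrow y$, and by
\eqref{eq:bdd} the matrices involved are bounded. Hence
\begin{equation}\label{eq:Sx}
Sx=V\qquad(x\in\Omega).
\end{equation}
It is therefore enough to show that $W_1$ meets $\Omega$.

\emph{Step 1: a Lie group with an open orbit.} Fix $x\in\Omega$. By \eqref{eq:bdd},
$S_x=\{s\in S:sx=x\}$ is a compact semigroup. Take an element of least rank in
$S_x$. The closure of its positive powers is a compact semigroup, so it contains an
idempotent $e$, which again has least rank. Put $N=eV$; then $x\in N$.

Restricting $eSe=\{s\in S:s=ese\}$ to $N$ gives a closed semigroup $M$ of
endomorphisms of $N$ that contains the identity. Its subsemigroup
$M_x=\{\mu\in M:\mu x=x\}$ is compact. By the minimality of the rank, $M_x$ lies in
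$\GL(N)$. A compact subsemigroup of a topological group is a group, so $M_x$ is a
group. Let
\[
L=\{\mu\in\GL(N):\mu\in M,\ \mu^{-1}\in M\}.
\]
This is a closed subgroup of $\GL(N)$. Let $\mathfrak l$ be its real Lie algebra.

Let $y\in N\cap\Omega$. By \eqref{eq:Sx} there are $s,s'\in S$ with $sx=y$ and
$s'y=x$. The restrictions $\mu,\mu'$ of $ese,es'e$ to $N$ satisfy $\mu x=y$ and
$\mu'y=x$. Thus $\mu'\mu\in M_x$, and $\mu^{-1}=(\mu'\mu)^{-1}\mu'\in M$. So
$\mu\in L$. This shows that $Lx$ contains $N\cap\Omega$, a neighborhood of $x$ in
$N$. Hence $\mathfrak lx=N$.

\emph{Step 2: $W_1$ contains a non-empty open subset of $N$.} The vectors $v\in V$
with $\mathfrak l(ev)\ne N$ form a real algebraic set, which is proper by Step~1. By
Zariski density it does not contain the orbit $\Gamma e_1\subseteq W_1$. So there is
$v\in W_1$ for which $L(ev)$ is open in $N$. This set lies in $SW_1\subseteq W_1$.

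\emph{Step 3: $N\cap\Omega$ is dense in $N$.} Since $e\Omega$ is dense in $N$, it
suffices to show that $e\Omega\subseteq\Omega$. Suppose that
$ev\in\ker\varphi$, where $\ker\varphi\in\cL^-_{n-1}$. The functional $\varphi e$ is
non-zero, because $\varphi(ex)=\varphi(x)\ne0$. If $\gamma_i\to e$ with
$\gamma_i\in\Gamma$, the hyperplanes $\gamma_i^{-1}\ker\varphi$ converge to
$\ker(\varphi e)$. Thus $v\in\ker(\varphi e)\in\cL^-_{n-1}$, so $v\notin\Omega$.

Steps 2 and 3 show that $W_1$ meets $\Omega$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $1\le k\le n-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \textup{(T2)} holds, then every non-empty open set disjoint from
$W_k\cup W^-_{n-k}$ contains non-empty open sets $U,U'$ with
$\Gamma U\cap U'=\emptyset$.
\item If \textup{(T3)} holds, then $W_k=W_{k+1}$.
\item If \textup{(T4)} holds and $W_k\ne V$, then $\Gamma$ is not topologically
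transitive.
\end{enumerate}
\end{lemma}

Part (a) is a form of the proper discontinuity results of \cite{KLP}. Non-real
eigenvalues are used to enlarge the limit set, as in (b), by Dey and
Hurtado~\cite{DH} for $n=3$.

\begin{proof}
(a) Let $B$ be an open ball whose closure lies in the given set. If
$\gamma B\cap B\ne\emptyset$, then \eqref{eq:lower} bounds $\sigma_k(\gamma)$ from
above and \eqref{eq:upper} bounds $\sigma_{k+1}(\gamma)$ from below. So $\gamma$ is a
scalar multiple of one of finitely many elements $\gamma_1,\dots,\gamma_r$. Choose
$x,y\in B$ with $y$ on none of the lines $\K\gamma_ix$. Small neighborhoods of $x$
and $y$ have the required property.

(b) Let $f$ be as in (T3). Split $V=V_+\oplus R\oplus V_-$ according to its
eigenvalues of modulus $>r$, $=r$ and $<r$. Then $\dim V_+=k-1$ and $\dim R=2$. A
generic translate $F$ of $F_k(g)$ meets $R\oplus V_-$ in a line not contained in
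$V_-$. As $\theta\notin\pi\Q$, the planes $f^aF$ accumulate at $V_+\oplus\ell$ for
every line $\ell\subseteq R$. So $V_+\oplus R\subseteq W_k$. Also
$V_+\oplus R\in\cL_{k+1}$, since it is the limit of $f^aF'$ for a generic translate
$F'$ of $F_{k+1}(g)$. Lemma~\ref{lem:min} gives $W_{k+1}\subseteq W_k$.

(c) Put $F=F_k(f)$. There is $\delta>0$ with $\dist(u,W^-_{n-k})\ge\delta|u|$ for
$u\in F$. Let $\varepsilon$ be small, and let $\dist(x,F)<\varepsilon|x|$. Given
$\gamma\in\Gamma$, take $E'$ from Lemma~\ref{lem:norm}, and write $x=u+v$ with
$u\in F$ and $v\in E'$. The angle between $F$ and $E'$ is bounded below
independently of $\gamma$, so $|v|=O(\varepsilon)|u|$. Moreover
\[
|\gamma u|\ge c\delta\,\sigma_k(\gamma)|u|,\qquad
|\gamma v|\le c^{-1}\sigma_k(\gamma)|v|,\qquad\gamma u\in W_k.
\]
Hence $\dist(\gamma x,W_k)\le C\varepsilon|\gamma x|$, with $C$ independent of
$\gamma$, $x$ and $\varepsilon$. So the images of the open set
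$\{x:\dist(x,F)<\varepsilon|x|\}$ never meet the open set
$\{y:\dist(y,W_k)>C\varepsilon|y|\}$, which is non-empty for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $j'=n-q+1$. Condition (ii) says that $|\lambda_p|>1$ somewhere on $\Gamma$ and
$|\lambda_{j'}|<1$ somewhere on $\Gamma$. Note that $p+q\le n$ is equivalent to
$p<j'$.

\emph{Sufficiency when $p+q\le n$.} Assume (ii). By Lemma~\ref{lem:combine} there
is a loxodromic $f\in\Gamma$ with $|\lambda_p(f)|>1>|\lambda_{j'}(f)|$. Let $U,U'$ be
non-empty open sets. By Lemma~\ref{lem:min}, $\Gamma^{-1}F_q(f^{-1})$ and
$\Gamma F_p(f)$ are dense. So there are $x\in U$, $y\in U'$ and $u,v\in\Gamma$ with
$ux\in F_q(f^{-1})$ and $v^{-1}y\in F_p(f)$. The elements $\gamma_r=vf^ru$ satisfy
\begin{equation}\label{eq:bc}
\gamma_rx\to0,\qquad\gamma_r^{-1}y\to0,\qquad
\gamma_r(x+\gamma_r^{-1}y)\to y.
\end{equation}
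This gives the blow-up/collapse property and topological transitivity.

\emph{Sufficiency when $p+q=n+1$.} Assume (ii) and (iii). Now
$F_q(g^{-1})=\spn(e_p,\dots,e_n)$. Given $U,U'$, choose $u,v\in\Gamma$ and points
\[
x\in uU\cap\spn(e_p,\dots,e_n),\qquad y\in v^{-1}U'\cap\spn(e_1,\dots,e_p).
\]
If $\K=\R$, condition (iii) lets us take $x\in H^-$ and $y\in H$. After a small
perturbation, $x_p,y_p\in\K^+$ for either field. Proposition~\ref{prop:neutral} with
$j=p$ gives $x\rightsquigarrow y$. Hence $v\gamma uU$ meets $U'$ for some
$\gamma\in\Gamma$. This completes the proof of (b).

\emph{Necessity of} (ii), \emph{and of $p+q\le n$ in} (a). Choose balls $U$ and
$U'$ whose closures avoid $W^-_{q-1}$ and $W_{p-1}$ respectively. Let $O$ be the
ball of radius $\varepsilon$ about $0$. By Lemma~\ref{lem:norm}, with $C$
independent of $\varepsilon$,
\[
\gamma U\cap O\ne\emptyset\ \Longrightarrow\ \sigma_{j'}(\gamma)\le C\varepsilon,
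\qquad
\gamma O\cap U'\ne\emptyset\ \Longrightarrow\ \sigma_p(\gamma)\ge(C\varepsilon)^{-1}.
\]
If $\Gamma$ is topologically transitive, each hypothesis is met by some $\gamma$,
and Lemma~\ref{lem:AMS} gives (ii) for small $\varepsilon$. If $\Gamma$ has the
blow-up/collapse property, a single $\gamma$ meets both hypotheses, which forces
$p<j'$. This completes the proof of (a).

\emph{Necessity of} (iii). Let $\Gamma$ be topologically transitive, with $\K=\R$
and $p+q=n+1$. The closed invariant set $X=\cl(\Gamma H)$ satisfies
$X\cup(-X)=W_p=V$. So it has interior, and therefore equals $V$. The same argument
applies to $\Gamma^{-1}H^-$.

\emph{Necessity of} (i). Let $\Gamma$ be topologically transitive, and suppose that
$p+q\ge n+2$. Then $p\ge2$, and $k=p-1$ satisfies $n-k<q$. So $W_k$ and $W^-_{n-k}$
are both nowhere dense. Proposition~\ref{prop:one}, applied to $\Gamma$ and to
$\Gamma^{-1}$, excludes (T1). Parts (a) and (c) of Lemma~\ref{lem:tame} exclude
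(T2) and (T4). Part (b) excludes (T3), since $W_{k+1}=V$. Thus $p-1$ is not tame.
This proves (c).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $\K=\R$, and let $\Gamma$ be Zariski dense and satisfy (T3) for every $k$. Then
so does $\Gamma^{-1}$, and Lemma~\ref{lem:tame}(b) gives $p=q=1$. So $\Gamma$ is
topologically transitive if and only if some element has an eigenvalue outside the
unit circle and some element has one inside.
\end{example}

The rest of this section proves Theorem~\ref{thm:thin}. We start from a finite
index subgroup of $\SL_2(\Z)$ acting on the first two coordinates, and deform it in
the spirit of bending~\cite{JM}. For $n=3$ and closed surfaces, small real
deformations of this reducible type were studied by Barbot~\cite{Bar}. The
topological reason why the limit hyperplanes cover $V$ also appears in the proof of
\cite[Proposition~6]{DDT}. An integral deformation cannot be small. We instead place
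its pieces far apart, so that it becomes small after a slowly varying change of
basis.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Put $d=n-2$, and write $V=\R^n=V_0\oplus V_1\oplus\dots\oplus V_d$ with $V_0=\R^2$
and $V_a=\R$ for $a\ge1$. Let $\iota\colon\SL_2(\R)\to\SL_n(\R)$ act in the standard
way on $V_0$ and trivially on the other summands. For a point $z=h\cdot i$ of the
hyperbolic plane $\HH$, with $h\in\SL_2(\R)$, define the norm
$|v|_z=|\iota(h)^{-1}v|$. If $\Pi\subseteq\SL_2(\Z)$ is torsion-free, then $\iota$
defines a flat bundle with fiber $V$ over $\Pi\backslash\HH$. It carries these norms
and the flat lattice $\Z^n$.

\emph{Step 1: the surface and the form.} The principal congruence subgroup of level
$7$ is torsion-free, and the corresponding surface $\Sigma_1$ has finite area and
genus $3$. Choose a compact one-holed torus $S\subseteq\Sigma_1$. Using a
non-separating curve disjoint from $S$, choose a smooth map
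$\varphi\colon\Sigma_1\to\R/\Z$ that is surjective on fundamental groups and equals
$0$ outside a compact annulus disjoint from $S$.

There are $\nu=d(d+1)$ ordered pairs $(a,b)$ of distinct elements of
$\{0,\dots,d\}$. For each of them, the group $H^1(S,\partial S;\Hom(V_b,V_a))$, with
local coefficients, is non-zero because $\chi(S)<0$. Represent a non-zero integral
class by a closed $1$-form $\omega_{ab}$ supported in the interior of $S$. Thus, on a
component of the preimage of $S$ in $\HH$, the integral of $\omega_{ab}$ between any
two boundary points is an integer matrix, and some such integral is non-zero. If
$a,b\ge1$ the coefficients are constant, and we arrange that one of these integrals
is the matrix unit of $\Hom(V_b,V_a)$.

Let $R$ be a large integer. Let $\Sigma=\Pi\backslash\HH$ be the cyclic cover of
$\Sigma_1$ of degree $\nu R$ on which $\varphi$ lifts to a map
$\tilde\varphi\colon\Sigma\to\R/\nu R\Z$. The group $\Pi$ is free of finite rank.
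Number the pairs $(a,b)$ by the elements $r(a,b)$ of $\Z/\nu\Z$. Let
$S_{ab}\subseteq\Sigma$ be the copy of $S$ on which $\tilde\varphi=r(a,b)R$, and place
$\omega_{ab}$ on $S_{ab}$. Let $\omega$ be the sum of these forms, pulled back to
$\HH$. It is a closed matrix-valued $1$-form, and
$\pi^*\omega=\iota(\pi)\omega\iota(\pi)^{-1}$ for $\pi\in\Pi$. Also
$\omega\wedge\omega=0$, since at each point the values of $\omega$ lie in a single
space $\Hom(V_b,V_a)$ with $a\ne b$.

\emph{Step 2: the representation.} The equation $dv=\omega v$ is integrable on
$\HH$. Let $M(z',z)$ be the matrix that sends the value of a solution at $z$ to its
value at $z'$. Fix $o\in\HH$ over the complement of the tori $S_{ab}$, and put
\[
\rho(\pi)=M(o,\pi o)\,\iota(\pi),\qquad\Gamma=\rho(\Pi).
\]
The equivariance of $\omega$ shows that $\rho$ is a homomorphism. Furthermore
\begin{equation}\label{eq:transport}
|\rho(\pi)^{-1}x|_o=|M(\pi o,o)x|_{\pi o}.
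\end{equation}
Each passage of a path through a lift of $S_{ab}$ contributes to $M$ a factor
$I+\int\omega_{ab}\in\SL_n(\Z)$. Hence $\Gamma\subseteq\SL_n(\Z)$.

Let $\Pi_0\subseteq\Pi$ be the non-elementary subgroup of loops that avoid all the
tori $S_{ab}$. On $\Pi_0$ we have $\rho=\iota$, so the Zariski closure $G$ of
$\Gamma$ contains $\iota(\SL_2(\R))$. A suitable loop $\pi_{ab}$ that passes once
through $S_{ab}$ and avoids the other tori has
\[
\rho(\pi_{ab})=(I+X_{ab})\,\iota(\pi_{ab}),\qquad0\ne X_{ab}\in\Hom(V_b,V_a).
\]
If $a,b\ge1$ we take $X_{ab}$ to be the matrix unit, up to sign. Thus $G$ contains the
unipotent matrix $I+X_{ab}$, and its Lie algebra contains $X_{ab}$. As $\SL_2(\R)$
acts irreducibly on $\Hom(V_b,V_a)$, the Lie algebra contains this whole space. These
spaces generate $\mathfrak{sl}_n(\R)$, so $\Gamma$ is Zariski dense.

\emph{Step 3: a change of basis.} Let $\varepsilon>0$. Choose a smooth map $\psi$
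from $\R/\nu\Z$ to the matrices that act by a positive scalar on each $V_a$, such
that conjugation by $\psi(r(a,b))$ multiplies $\Hom(V_b,V_a)$ by $\varepsilon$. Put
$s=\psi(\tilde\varphi/R)$. The matrices $s^{\pm1}$ are bounded and commute with
$\iota(\SL_2(\R))$. If $dv=\omega v$, then $d(sv)=\omega'(sv)$, where
\[
\omega'=s\omega s^{-1}+ds\,s^{-1}.
\]
On unit tangent vectors, in the operator norm of $|\cdot|_z$, the first term is at
most $C\varepsilon$ and the second is at most $C(\varepsilon)/R$. These constants do
not depend on $R$. We fix $\varepsilon$, and then $R$, so that $\|\omega'\|\le0.01$.

Write $o=h_0\cdot i$. For $\kappa\in\SO(2)$ put
$h_t=h_0\kappa\diag(e^{-t/2},e^{t/2})$. Then $z_t=h_t\cdot i$, $t\ge0$, is a unit
speed geodesic ray from $o$. For $x\in V$ the vector
\[
u(t)=\iota(h_t)^{-1}s(z_t)M(z_t,o)x
\]
has norm within a bounded factor of $|M(z_t,o)x|_{z_t}$. It satisfies
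\[
u'=\bigl(\diag(\tfrac12,-\tfrac12,0,\dots,0)+B(t)\bigr)u,\qquad\|B(t)\|\le0.01.
\]
Write $u=(u_1,\hat u)$. Almost everywhere,
\[
|u_1|'\ge\tfrac12|u_1|-0.01|u|,\qquad|\hat u|'\le0.01|u|.
\]
If $|u_1|\ge|\hat u|$, these give $|u_1|'\ge0.48|u_1|$ and $|\hat u|'\le0.02|u_1|$. So
a solution that enters one of the open cones $C^\pm=\{\pm u_1>|\hat u|\}$ stays in it,
and grows at least like $e^{0.48t}$. A solution that enters neither cone satisfies
$|\hat u|'\le0.02|\hat u|$, so it is $O(e^{0.02t})$. In that case we call $x$
\emph{slow} along the ray. For each ray the slow vectors form a proper subspace of
$V$.

Suppose that $z_{t_l}$ is within a bounded distance of $\pi_lo$, where $\pi_l\in\Pi$
and $t_l\to\infty$. Transport over a bounded distance changes norms by a bounded
factor. So by \eqref{eq:transport}, the matrices $\gamma_l=\rho(\pi_l)^{-1}$ satisfy
\begin{equation}\label{eq:slow}
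\|\gamma_l\|\to\infty,\qquad|\gamma_lx|/\|\gamma_l\|\to0\quad\text{for every slow }x.
\end{equation}
For the ray toward the attracting fixed point of a hyperbolic element $\pi$ we may
take $\pi_l=\pi^l$, and so $\rho(\pi)\ne I$. Every non-trivial normal subgroup of
$\Pi$ contains a hyperbolic element. Hence $\rho$ is injective and $\Gamma$ is free.
Subgroups of finite index in $\SL_n(\Z)$ contain $\Z^2$, so $\Gamma$ is thin.

\emph{Step 4: $W_{n-1}=V$.} Fix $x$, and let $\Theta^\pm$ be the set of
$\kappa\in\SO(2)$ for which $u$ enters $C^\pm$. These two sets are open and disjoint.
Replacing $\kappa$ by $-\kappa$ keeps the ray and changes the signs of $u_1$ and $u_2$,
so $\Theta^-=-\Theta^+$. As $\SO(2)$ is connected, the two sets do not cover it. Thus
every $x$ is slow along some ray.

A ray whose image in $\Sigma$ eventually leaves every compact set ends at a cusp, and
only countably many rays from $o$ do so. Hence every $x$ outside a countable union of
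proper subspaces is slow along a ray to which \eqref{eq:slow} applies. By
\eqref{eq:lower} with $k=1$, such an $x$ lies in $W^-_{n-1}=W_{n-1}$. This set is
closed, so it equals $V$.

\emph{Step 5: $W_2=V$.} For $n=3$ this is Step~4, so let $d\ge2$. Put
$V'=V_1\oplus\dots\oplus V_d$. Let $\Pi'$ be generated by $\Pi_0$ and the loops
$\pi_{ab}$ with $a,b\ge1$. For $\pi\in\Pi'$ the matrix $\rho(\pi)$ acts as $\pi$ on
$V_0$ and as some $\eta(\pi)$ on $V'$. Here $\eta(\Pi_0)=\{I\}$, and
$\eta(\Pi')=\SL_d(\Z)$ because it contains the elementary matrices.

Let $f=\rho(\pi_0)$ for a hyperbolic $\pi_0\in\Pi_0$, and let $\xi,\xi^-\subseteq V_0$ be
its attracting and repelling lines. For a generic member $F$ of $\cL_2$, the planes
$f^lF$ converge to $\xi\oplus\ell$ for some line $\ell\subseteq V'$. Let $\pi\in\Pi'$.
After multiplying $\pi$ on the left by an element of $\Pi_0$, we may assume that
$\pi\xi\ne\xi^-$. Then
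\[
f^l\rho(\pi)(\xi\oplus\ell)\longrightarrow\xi\oplus\eta(\pi)\ell,
\]
so the limit belongs to $\cL_2$. Every orbit of $\SL_d(\Z)$ in $\mathbb P(\R^d)$ is
dense. Hence $\xi\oplus V'\subseteq W_2$. The hyperplane $\xi\oplus V'$ belongs to
$\cL_{n-1}$, being the limit of $f^lF'$ for a generic $F'\in\cL_{n-1}$. By
Lemma~\ref{lem:min}, $W_2\supseteq W_{n-1}=V$.

The remaining assertions follow from Corollary~\ref{cor:group}, applied to $\Gamma$ if
$n\ge4$ and to $\pm\Gamma$ if $n=3$.
\end{proof}

\section{Somewhere dense orbits}\label{sec:sd}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Put $U=\inte X$. This open set is invariant under the group $\Gamma$ and meets the
orbit, so it contains the orbit. Hence $X=\cl(U)$, and any non-empty open subset of $U$
has a translate that meets any other. Since $W^-_{n-m}=W_{n-m}\subseteq W_m$,
Lemma~\ref{lem:tame}(a) with $k=m$ shows that $U\setminus W_m$ is empty. So
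$U\subseteq\inte W_m$.

Conversely, let $U'$ be a non-empty open subset of $V$ contained in $W_m$. By
Lemma~\ref{lem:min}, for every loxodromic $f\in\Gamma$ the set $U$ meets
$\Gamma F_m(f^{-1})$ and the set $U'$ meets $\Gamma F_m(f)$. As in the proof of
Corollary~\ref{cor:group}, some $\gamma\in\Gamma$ has $|\lambda_m(\gamma)|>1$, and then
$|\lambda_{n-m+1}(\gamma^{-1})|<1$.

If $n=2m$, Lemma~\ref{lem:combine} gives a loxodromic $f$ with
$|\lambda_m(f)|>1>|\lambda_{m+1}(f)|$. The argument of \eqref{eq:bc} shows that
$\Gamma U=U$ meets $U'$.

If $n=2m-1$, take $f=g$. There are $x\in U\cap\spn(e_m,\dots,e_n)$ and
$y\in\Gamma U'\cap\spn(e_1,\dots,e_m)$ with $x_my_m\ne0$. By
Proposition~\ref{prop:neutral} we have $x\rightsquigarrow y$ if $\K=\C$, and
$x\rightsquigarrow y$ or $-x\rightsquigarrow y$ if $\K=\R$. So $U'$ meets $U$ in the first
case and $U\cup(-U)$ in the second. This proves the formulas for $X$.

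Finally, let $\K=\C$ or let $n$ be even, and suppose that finitely many orbits have dense
union. Then the somewhere dense ones among them already have dense union. They all have
the same closure, which is therefore $V$.
\end{proof}

\section{Further remarks and open problems}\label{sec:problems}

\subsection*{Somewhere dense orbits of complex pairs}
The last conclusion of Theorem~\ref{thm:sd} for $\K=\C$ fails for general semigroups. By
\cite[Lemma~4.2]{J2}, there are two real matrices that generate a dense subsemigroup of
$\GL_2^+(\R)$. Let them act on $\C^2$. The map $M\mapsto M(1,i)^T$ is a homeomorphism from
$\GL_2^+(\R)$ onto $\{(z,w):\operatorname{Im}(\bar zw)>0\}$. So the orbits of $(1,i)^T$ and
$(1,-i)^T$ are somewhere dense, neither is dense, and their union is dense. This answers
Problem~1 of \cite{J1} affirmatively and Problem~3 of \cite{J1} negatively.

\subsection*{Indices that are not tame}
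The one implication missing from Theorem~\ref{thm:main} is the following.

\begin{problem}\label{prob:tame}
Let $n\ge4$. Does every topologically transitive Zariski dense semigroup satisfy
$p+q\le n+1$?
\end{problem}

\noindent In a counterexample, Lemma~\ref{lem:norm} would give a ball $B$ such that
$\sigma_{p-1}(\gamma)$ and $\sigma_p(\gamma)$ stay in a compact subset of $(0,\infty)$ for
all $\gamma$ with $\gamma B\cap B\ne\emptyset$. For $p=2$ the limits of these elements are
linear maps, and Proposition~\ref{prop:one} exploits the semigroup that they form. In
general the limits are only linear relations, and their composition is not continuous.

\subsection*{Exceptional dense orbits}
For a semigroup that is not a group, Theorem~\ref{thm:main} concerns the density of the
generic orbit. It does not say when some exceptional orbit is dense.

\begin{problem}
Which Zariski dense semigroups are hypercyclic without being topologically transitive?
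\end{problem}

\subsection*{Two generators}
The groups of Section~\ref{sec:examples} have large rank.

\begin{problem}
Are there two matrices in $\SL_n(\Z)$, $n\ge3$, that generate a thin group with a dense
orbit in $\R^n$?
\end{problem}

\end{document}
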